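\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Classification of Flux Strings in Quantum Billiards with Two Particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A heavy particle that shares a three-dimensional billiard with a light one, and interacts with it by contact, moves adiabatically among closed strings of half flux. We determine exactly which knots and links these strings can form. Links $L_1,\dots,L_N$ are the complete strings of $N$ consecutive level gaps if and only if each $L_n$ divides a closed surface into two parts $S_n$ and $T_n$ with $S_n$ disjoint from $T_{n+1}$. Every such family occurs, at any prescribed scattering length, in convex billiards arbitrarily close to the ball. Thus every link occurs in a single gap. The Hopf and Whitehead links cannot be shared between two adjacent gaps, while the Borromean rings can be shared among three.
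\end{abstract}

\maketitle

A point scatterer is among the simplest additions that make a quantum billiard nontrivial \cite{SE90}. When the scatterer is moved, the levels meet at conical degeneracies and the eigenfunctions acquire Berry phases \cite{HL63,CS96a}. Cheon and Shigehara \cite{CS96b} regarded the scatterer as a second, heavy particle, for which the degeneracies act as magnetic flux. They argued that in a three-dimensional box this flux runs along closed strings, and they plotted six examples. In a box the strings lie in nodal planes, so they say little about what shapes are possible in general.

Related questions have since been studied in two other settings. Following a question of Berry \cite{BE01}, Enciso, Hartley and Peralta-Salas \cite{EHP} showed that any link occurs among the zero lines of an eigenfunction of the harmonic oscillator, and any knot among those of a Laplace eigenfunction for a suitable metric. These theorems prescribe some components of a zero set and leave the others uncontrolled. In band theory, the linking of degeneracy lines in adjacent gaps has been tied to monopole and non-Abelian charges \cite{AK18,WS19,TB20}. There the Hamiltonian is a matrix whose entries may be chosen freely. For the billiard only the wall may be chosen, and we know of no earlier example of a knotted flux string, nor of a classification.

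In this Letter we give the complete list of configurations of regular flux strings, for any finite number of consecutive gaps. We first derive a selection rule from the monotonicity of the Green function in the energy. We then show that it is the only restriction, by constructing nearly spherical billiards in which the given gaps contain the prescribed strings and no others.

Let the billiard $\Omega\subset\mathbb R^3$ be a bounded domain that is convex or has a smooth wall. Let $\varepsilon_1<\varepsilon_2\le\cdots$ be its Dirichlet eigenvalues and $\phi_j$ real orthonormal eigenfunctions. We set $\hbar=1$ and give the light particle mass $1/2$. With the heavy particle at $R\in\Omega$, the light one has the Hamiltonian $h(R)=-\Delta$, with the Dirichlet condition at the wall and the contact condition
\begin{equation}
\psi(r)=\frac{q}{4\pi}\left(\frac1{|r-R|}-\frac1a\right)+o(1),\qquad r\to R ,
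\label{contact}
\end{equation}
for some number $q$ \cite{BF07}. The inverse scattering length $1/a$ is any fixed real number. The renormalized coupling of Ref.~\cite{CS96b} is slightly different, and we treat it after the proof.

The regular part of the Dirichlet Green function $G_\omega=(-\Delta-\omega)^{-1}$ is
\begin{equation}
Q(\omega;R)=\lim_{r\to R}\left[G_\omega(r,R)-\frac1{4\pi|r-R|}\right]
=Q(0;R)+\sum_j\phi_j(R)^2\left[\frac1{\varepsilon_j-\omega}-\frac1{\varepsilon_j}\right].
\end{equation}
An eigenfunction of $h(R)$ solves $(-\Delta-\omega)\psi=q\delta_R$. The levels interlace as $\omega_1\le\varepsilon_1\le\omega_2\le\cdots$, and those outside the Dirichlet spectrum are simple. If $\varepsilon_n$ is simple, a solution with $\omega=\varepsilon_n$ and $q\neq0$ exists only when $\phi_n(R)=0$, and then $\phi_n$ is itself an eigenfunction. Imposing eq.~(\ref{contact}), we find as in Ref.~\cite{CS96b} that $\omega_n=\omega_{n+1}$ exactly on
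\begin{equation}
\Gamma_n=\{R\in\Omega:\ \phi_n(R)=g_n(R)=0\},
\end{equation}
where
\begin{equation}
g_n(R)=\frac1{4\pi a}+Q(0;R)+\sum_{j\ne n}\phi_j(R)^2\left[\frac1{\varepsilon_j-\varepsilon_n}-\frac1{\varepsilon_j}\right].
\label{g}
\end{equation}
We call the whole set $\Gamma_n$ the $n$th {\em flux string}. It is {\em regular} if $\nabla\phi_n$ and $\nabla g_n$ are independent at each of its points, and we use the same word for other zero sets. This is the case of a conical crossing, which carries the Berry phase $\pi$. When the light particle is in state $\alpha$, the heavy one sees the flux on $\Gamma_{\alpha-1}\cup\Gamma_\alpha$.

A link is a finite, possibly empty, union of disjoint smooth simple closed curves in $\mathbb R^3$. We call an ordered family $(L_1,\dots,L_N)$ of disjoint links {\em admissible} if there are smooth embedded closed surfaces $\Sigma_n=S_n\cup T_n$, possibly disconnected or empty, with compact parts satisfying
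\begin{equation}
S_n\cap T_n=\partial S_n=\partial T_n=L_n,\qquad
S_n\cap T_{n+1}=\emptyset\quad(n<N).
\label{rule}
\end{equation}
Our result is the following.

{\em Theorem. Fix the scattering length.}

(i) {\em In any billiard, if $\varepsilon_{\nu+1},\dots,\varepsilon_{\nu+N}$ are simple and their strings are regular and disjoint, then $(\Gamma_{\nu+1},\dots,\Gamma_{\nu+N})$ is an admissible family of links.}

(ii) {\em For every admissible family $(L_1,\dots,L_N)$ there are strictly convex billiards with analytic wall, arbitrarily $C^\infty$-close to the unit ball, with the following property. For some $\nu$ the levels $\varepsilon_{\nu+1},\dots,\varepsilon_{\nu+N}$ are simple, their strings are regular, and one isotopy of $\mathbb R^3$ carries $L_n$ onto $\Gamma_{\nu+n}$ for all $n$.}

Two facts will be used throughout. The first controls distant levels and the wall. For a finite set of indices $J\ni n$, write
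\begin{equation}
g_n=\sum_{j\in J,\ j\ne n}\frac{\phi_j^2}{\varepsilon_j-\varepsilon_n}+b_n .
\label{split}
\end{equation}
Then $b_n$ is smooth in $\Omega$, and
\begin{equation}
b_n(R)\le C-\frac{c}{\operatorname{dist}(R,\partial\Omega)} .
\label{wall}
\end{equation}
Here and below, $c$ and $C$ are positive constants. Equation~(\ref{wall}), and $C^1$ bounds on $b_n$ at a fixed distance from the wall, hold uniformly in any family of billiards such that $\operatorname{diam}\Omega$ and $\max_J\varepsilon_j$ are bounded above, while $\min_{j\notin J}|\varepsilon_j-\varepsilon_n|$ and the radius $r_0$ of exterior tangent balls are bounded below.

To see this, note that $0\le G_0\le1/(4\pi|r-R|)$ gives
\begin{equation}
0<\sum_j\frac{\phi_j(R)^2}{\varepsilon_j^2}=\|G_0(\cdot,R)\|^2\le C .
\label{HS}
\end{equation}
This bounds the sums over $j$ that occur in $b_n$. Comparison with the Green function of the exterior of a ball gives $Q(0;R)\le-r_0/[4\pi\tau(2r_0+\tau)]$ at distance $\tau$ from the wall, and eq.~(\ref{wall}) follows. Next, the kernel
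\[
F(r,R)=\sum_{j\notin J}\frac{\phi_j(r)\phi_j(R)}{\varepsilon_j-\varepsilon_n}-\frac{\cos(\sqrt{\varepsilon_n}\,|r-R|)}{4\pi|r-R|}
\]
is bounded in $L^2(\Omega\times\Omega)$ and solves $(\Delta_r+\Delta_R+2\varepsilon_n)F=2\sum_{j\in J}\phi_j(r)\phi_j(R)$. Since $b_n=1/(4\pi a)+\phi_n^2/\varepsilon_n+F(R,R)$, interior elliptic estimates give smoothness and the $C^1$ bounds. Taking $J=\{n\}$, we see that $g_n<0$ near the wall. A regular string is therefore a link.

The second fact is Thom's isotopy theorem \cite{AR67}, in an elementary form that we call {\em stability}. Suppose that finitely many sets are defined by smooth equations in a compact region and avoid its boundary. Suppose that at each point the distinct functions defining the sets through that point have independent gradients. Then a $C^1$-small change of the functions moves all the sets by one ambient isotopy, and the displacement is at most a constant times the $C^0$ size of the change. Indeed, one interpolates each function linearly, solves $\partial_tu_t+v\cdot\nabla u_t=0$ locally for a common vector field $v$, and patches these fields with a partition of unity.

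We first prove (i). At a common zero of $\phi_n$ and $\phi_{n+1}$, eq.~(\ref{g}) gives
\begin{equation}
g_{n+1}-g_n=\sum_{j\ne n,n+1}\frac{(\varepsilon_{n+1}-\varepsilon_n)\,\phi_j^2}{(\varepsilon_j-\varepsilon_n)(\varepsilon_j-\varepsilon_{n+1})}>0 .
\label{mono}
\end{equation}
No term is negative, and by eq.~(\ref{HS}) not all of them vanish. In particular, adjacent strings are automatically disjoint.

Let $\delta>0$ be a small regular value of all $N$ eigenfunctions. Then $\Sigma_n=\{\phi_n=\delta\}$ is a closed surface inside $\Omega$. Let $S_n$ and $T_n$ be its parts where $g_n\ge0$ and $g_n\le0$. By stability, their common boundaries are regular and form a family isotopic to that of the strings. Suppose that $S_n$ met $T_{n+1}$ for a sequence $\delta\to0$. Since $\{g_n\ge0\}$ is compact, there would be a point of $\Omega$ with $\phi_n=\phi_{n+1}=0$ and $g_n\ge0\ge g_{n+1}$. This contradicts eq.~(\ref{mono}), and (i) follows.

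We now turn to (ii). If a group of levels lies in a very narrow window, the sum in eq.~(\ref{split}) dominates $b_n$. This suggests a definition. A {\em model} is a finite list $e=(e_j)$ of smooth real functions on $\mathbb R^3$, together with numbers $\mu_j$ such that $\mu_n=n$ for $1\le n\le N$ and every other $\mu_j$ lies outside $(0,N+1)$. Put
\begin{equation}
\gamma_n(e)=\sum_{j\ne n}\frac{e_j^2}{\mu_j-n},\qquad 1\le n\le N .
\end{equation}
The model {\em realizes} $(L_n)$ if the sets $\{e_n=\gamma_n(e)=0\}$ are regular and are carried onto the $L_n$ by one isotopy. We shall simplify the surfaces, realize the links first by smooth functions, then by harmonic polynomials, then by an orthonormal basis of a special space of polynomials, and finally by a billiard.

The first step is to arrange that $X=\bigcup_nS_n$ has connected complement. Discard the components of $\Sigma_n$ that miss $L_n$, so that every component of $S_n$ has a boundary. The disjointness conditions are open, so small isotopies put all the $\Sigma_n$ and $L_n$ in general position. Set $S_0=\emptyset$.

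Consider an arc in $S_n$ that starts on $L_n$ and avoids both $S_{n-1}$ and the finitely many points where other links cross $\Sigma_n$. We may transfer a thin neighborhood of this arc from $S_n$ to $T_n$. This changes the family of links by an isotopy, preserves eq.~(\ref{rule}), and can be done so as to keep general position. For $n=1,\dots,N$ in turn, we use such moves to remove from $S_n$ one point of each circle of $\Sigma_n\cap\Sigma_{n+1}$ (if $n<N$), and one point of each {\em face}, that is, each component of $\Sigma_n\setminus\bigcup_{j\neq n}\Sigma_j$. The points are chosen off $\Sigma_{n-1}$ and off the other links.

The required arcs exist. After stage $n-1$, the set $S_{n-1}\cap\Sigma_n$ contains no circle. It is thus a finite union of disjoint arcs, which lie in the interior of $S_n$ by eq.~(\ref{rule}), and such arcs disconnect no component of $S_n$. At the end, any two points outside $\bigcup\Sigma_n$ are joined by a path that crosses only faces, and each crossing can be slid along its face to a point outside $X$. Hence $\mathbb R^3\setminus X$ is connected.

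The second step is to find smooth functions $u_0,\dots,u_{N+1}$ such that, with $\mu_j=j$,
\begin{equation}
\Sigma_n=\{u_n=0\},\quad S_n=\Sigma_n\cap\{\gamma_n(u)\ge0\},\quad L_n=\Sigma_n\cap\{\gamma_n(u)=0\},
\label{smooth}
\end{equation}
and the zero sets are regular. A closed surface in $\mathbb R^3$ is the regular zero set of a smooth function. Let $s_n$ be such a function for $\Sigma_n$, and put $s_0=s_{N+1}=1$. Choose a smooth $t_n$ whose restriction to $\Sigma_n$ is positive inside $S_n$, negative inside $T_n$, and vanishes simply on $L_n$. It suffices to take $u_j=\sqrt{p_j}\,s_j$, where $p_j$ and $c_n$ are positive smooth functions with
\begin{equation}
\sum_{j\ne n}\frac{p_js_j^2}{j-n}=c_nt_n\quad\text{on }\Sigma_n,\qquad 1\le n\le N .
\label{linear}
\end{equation}
These equations are linear in $(p,c)$. By a partition of unity, we need only solve them near each point $x$.

Let $I=\{j:s_j(x)\ne0\}$, which contains $0$ and $N+1$. If $j<j'$ are successive elements of $I$, then $x\in\Sigma_n$ for $j<n<j'$. Within this range, eq.~(\ref{rule}) says that $t_n(x)\ge0$ implies $t_{n+1}(x)>0$. So there is a number $z_j\in(j,j')$ such that $t_n(x)$ has the sign of $n-z_j$ throughout the range. The $z_j$ interlace with $I$, and therefore
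\[
-\frac{\prod_{j\in I,\,j\le N}(\omega-z_j)}{\prod_{j\in I}(\omega-j)}=\sum_{j\in I}\frac{r_j}{j-\omega}\qquad\text{with all } r_j>0 .
\]
This function increases between its poles, so at $\omega=n\notin I$ it has the sign of $t_n(x)$. Take $p_j=r_j/s_j(x)^2$ for $j\in I$, and $p_j=1$ otherwise. The point $x$ lies on at most one $L_n$. If it does, set $c_n=1$ and solve the $n$th equation (\ref{linear}) for $p_0$ near $x$, which leaves $p_0(x)$ unchanged. For the other $n\notin I$, that equation defines a positive $c_n$ near $x$. For $n\in I$ there is no condition near $x$. This proves eq.~(\ref{smooth}).

The third step replaces the $u_j$ by harmonic polynomials. The combination of Runge approximation with stability is the method of Enciso and Peralta-Salas \cite{EP13}. We apply it near the whole set $X$, which will let us exclude additional strings.

We begin by making the $u_j$ harmonic near $X$, with a variant of the Hartogs--Rosenthal argument \cite{HR31}. Take a cubic grid of small side $\tau$. For a small fixed $c$, the $c\tau$-neighborhood $O$ of $X$ fills at most half of any cube. The union $E$ of the cubes that meet $O$ has volume at most $C\tau$. Let $F_j$ equal $\Delta u_j$ on $O$, vanish outside $E$, and be constant on the rest of each cube, with mean zero on that cube. It is bounded independently of $\tau$. With $v_j(x)=\int F_j(y)\,dy/(4\pi|x-y|)$, the function $u_j+v_j$ is harmonic in $O$. Using the Poincar\'e inequality on each cube to estimate $v_j$, we have
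\[
\tau^{-1}|v_j(x)|+|\nabla v_j(x)|\le C\int_E\frac{dy}{|x-y|^2}\le C\tau^{1/3}.
\]
Mollify $u_j+v_j$ on the scale $\tau^2$, and join it to $u_j$ outside a large ball with a fixed cutoff. The total change is $o(1)$ in $C^1$ and $o(\tau)$ in $C^0$. By stability, the configuration (\ref{smooth}) moves by an isotopy through a distance $o(\tau)$. The new $X$ thus has connected complement and lies inside the region where the new $u_j$ are harmonic.

In that region choose compact neighborhoods $X_0\subset\operatorname{int}X_1$ of $X$ with connected complements. By Walsh's theorem \cite{WA29}, a function harmonic near a compact set with connected complement can be approximated there, together with its gradient, by harmonic polynomials. Let $U_j$ approximate $u_j$ so closely on $X_1$ that stability applies, and that within $X_1$ the sets $\{U_n=0,\ \gamma_n(U)\ge0\}$ lie in $\operatorname{int}X_0$.

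We add a finite list $V$ of harmonic polynomials, all with $\mu=0$, such that $|V|^2$ is as small as we please in $C^1(X_0)$, and
\[
|V|^2>N|U|^2\ \text{ outside }X_1,\qquad |U|/|V|\to0\ \text{ at infinity}.
\]
A small multiple of a basis of homogeneous harmonics of high degree achieves this outside a large ball. Cover the remaining part of $\mathbb R^3\setminus\operatorname{int}X_1$ by finitely many closed balls disjoint from $X_0$. For each ball, Walsh's theorem supplies a polynomial that is large on the ball and small on $X_0$.

The addition lowers $\gamma_n$ by $|V|^2/n$. Hence $\gamma_n<0$ outside $X_1$, no string appears in $X_1\setminus X_0$, and stability applies in $X_0$. Relabeling $U_0$ as a member of $V$, we obtain a model $\Psi=(\Psi_1,\dots,\Psi_K)$ of harmonic polynomials, of degree at most $D$ say, that realizes $(L_n)$. For some $R_0$ its strings lie in $|\xi|<R_0$, and
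\begin{equation}
\gamma_n(\Psi(\xi))\le-\frac{|\Psi(\xi)|^2}{2N}\qquad(|\xi|\ge R_0).
\label{cone}
\end{equation}

The fourth step takes into account that eigenfunctions are orthonormal, and that a small deformation of the wall produces only certain polynomials. Let $\mathcal H_j$ be the space of real homogeneous harmonic polynomials of degree $j$, with the inner product of $L^2(S^2)$. Let $\Pi_j$ be the orthogonal projection of $L^2(S^2)$ onto it. Put $d=2D+2$ and let $l>2d$ be a large odd integer. For $j=0,2,\dots,d$, choose a nonzero $f_j\in\mathcal H_{l-j}$ of azimuthal order $m_j=3d(j+1)$, that is, proportional to $\cos m_j\varphi$. Define
\begin{equation}
\Theta_jY=\Pi_j(f_jY),\qquad \Theta=\sum_{j=0,2,\dots,d}\Theta_j,\qquad
\mathcal E=\{Y+\Theta Y:\ Y\in\mathcal H_l\},
\label{E}
\end{equation}
and give $\mathcal E$ the inner product of the leading terms $Y$. This space will describe a multiplet of a deformed ball near its center.

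Let $x_0=(0,0,1)$, and let $W\subset\mathcal E$ consist of the elements that are $O(|x-x_0|^{D+1})$ at $x_0$. Let $Z(x)$ be the sum of the squares of an orthonormal basis of $W$, and put $\eta=1/(20N^2)$. We claim that for large $l$:

(a) every harmonic polynomial of degree at most $D+1$ is the Taylor polynomial of order $D+1$ at $x_0$ of an element of $\mathcal E$;

(b) $Z(x)\ge c\,|x-x_0|^{2D+2}(1+|x|)^{2l-2D-2}$ on $\mathbb R^3$;

(c) there is an orthonormal list $w=(w_1,\dots,w_K)$ in $W$ with $|w|^2\le\eta Z$ on $\mathbb R^3$.

The adjoint of $\Theta_j$ sends $P\in\mathcal H_j$ to $\Pi_l(f_jP)$. This vanishes only if $|x|^2$ divides $f_jP$. As $|x|^2$ is irreducible and divides no nonzero harmonic polynomial, the adjoint is injective. Its range involves only azimuthal orders in $[m_j-j,m_j+j]$. These intervals are disjoint and lie in $[3d,m_*]$, where $m_*=m_d+d$ does not depend on $l$. There are two consequences. First, $\mathcal E$ contains every $Y\in\mathcal H_l$ of order $0$ or of order above $m_*$. Second, for every even harmonic polynomial $P$ of degree at most $d$, it contains an element $\hat P=Y+P$ in which $Y$ vanishes to order at least $3d$ along the polar axis.

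Write $\zeta=x_1+ix_2$ and $z=x_3$. For a real polynomial $p$, the polynomial
\[
[p]_m=\zeta^m\sum_{k\ge0}\frac{(-1)^k\,m!}{4^k\,k!\,(m+k)!}\,|\zeta|^{2k}p^{(2k)}(z)
\]
is harmonic. The real and imaginary parts of those with $m+\deg p\le D+1$ span the harmonic polynomials of degree at most $D+1$. Replace $p$ by $z^{m\bmod2}\tilde p(z^2)$, where $\deg\tilde p\le D+1-m$ and the two agree through order $D+1-m$ at $z=1$. Then $[p]_m$ becomes even, has degree at most $d$, and keeps its Taylor polynomial of order $D+1$ at $x_0$. So the elements $\hat P$ already give (a).

For (b), note that $v^2\le\|v\|^2Z$ for all $v\in W$. Near $x_0$ the bound follows from (a), applied to the homogeneous harmonics of degree $D+1$ centered there. It remains to show that the elements of $W$ have no other common zero, and that their leading terms $Y$ have none on $S^2$. Off the axis, use the real and imaginary parts of $\zeta^l$. On the axis, $\hat P$ with $P=[(z^2-1)^{D+1}]_0$ vanishes only at $\pm x_0$. Finally, choose an even $P$ with $[z^l]_0-\hat P\in W$. Since $l$ is odd, this element equals $-2$ at $-x_0$, and its leading term equals $z^l$ on the axis. This proves (b).

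For (c), write the normalized spherical harmonics of degree $l$ as $y_m(\theta)e^{im\varphi}$. Take $w_k=\sqrt2\,|x|^ly_m\cos m\varphi$ with $m=(l-1)/2+k$. Since $Z\ge2|x|^{2l}\sum_{m'>m_*}y_{m'}^2$, it suffices to show for each fixed $k$ that $y_m^2/\sum_{m'>m_*}y_{m'}^2\to0$ as $l\to\infty$, uniformly in $0<\theta<\pi$. The ladder operators give
\[
a_my_{m+1}+a_{m-1}y_{m-1}=-2m\cot\theta\;y_m,\qquad a_m=\sqrt{(l-m)(l+m+1)} .
\]
If the ratio stayed above a positive constant along a sequence $(l,\theta)$, the sequences $v_j=y_{m+j}/y_m$, $m_*<m+j\le l$, would be bounded in $\ell^2$. The recurrence would then bound $m\cot\theta/a_m$. A subsequence would converge termwise to a solution in $\ell^2(\mathbb Z)$ of $v_{j+1}+v_{j-1}=\text{const}\cdot v_j$ with $v_0=1$. The Fourier transform shows that there is none. This proves (c), and we now fix $l$.

We insert a small copy of $\Psi$ at $x_0$. For small $\sigma>0$ put $\xi=(x-x_0)/\sigma$ and $s=\sigma^{D+1/2}$. By (a), there is a unique $\Psi_j^\sigma\in W^\perp$ whose Taylor polynomial of order $D$ at $x_0$ is $s\Psi_j(\xi)$. Its norm is $O(\sigma^{1/2})$. The difference $\Psi_j^\sigma-s\Psi_j(\xi)$ has degree at most $l$, vanishes to order $D+1$ at $x_0$, and has coefficients $O(\sigma^{1/2})$. Thus (b) gives
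\begin{equation}
|\Psi^\sigma(x)-s\Psi(\xi)|^2\le C\sigma Z(x).
\label{rem}
\end{equation}
The list $w+\Psi^\sigma$ has Gram matrix $\mathcal G=1+O(\sigma)$. Form an orthonormal basis $e$ of $\mathcal E$ from three groups. The first is $\mathcal G^{-1/2}(w+\Psi^\sigma)$, with the $\mu_j$ of the model $\Psi$. The second is an orthonormal basis of the complement of the $w_j$ in $W$, with $\mu=0$. The third completes the basis, with $\mu=-\sigma^{-2D-2}$.

On $|\xi|\le R_0$, unit elements of $W$ are $O(\sigma^{D+1})=o(s)$ in the $C^1$ norm of the variable $\xi$, and so is $\Psi^\sigma-s\Psi$. The third group contributes $O(\sigma^{2D+2})=o(s^2)$ to $\gamma_n$. Hence $e_n/s\to\Psi_n$ and $\gamma_n(e)/s^2\to\gamma_n(\Psi)$ in $C^1$, and stability applies.

On $|\xi|\ge R_0$, write the first group as $y+y'$ with $y=s\mathcal G^{-1/2}\Psi(\xi)$. For small $\sigma$, eq.~(\ref{cone}) gives $\gamma_n(y)\le-|y|^2/(3N)$, while (c) and eq.~(\ref{rem}) give $|y'|^2\le2\eta Z$. The quadratic form $\gamma_n$ has norm at most one, so
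\[
\gamma_n(y+y')\le-\frac{|y|^2}{3N}+2|y||y'|+|y'|^2\le(3N+1)|y'|^2\le8N\eta Z .
\]
The second group contributes $-(Z-|w|^2)/n\le-(1-\eta)Z/N$, and the third contributes nothing positive. Altogether $\gamma_n(e)\le-Z/(2N)<0$ in this region.

We fix a small $\sigma$. The orthonormal basis $e_j=Y_j+\Theta Y_j$ then realizes $(L_n)$. Letting $|x|\to\infty$ and using (b), we also obtain
\begin{equation}
\gamma_n(Y(x))\le-c\,|x|^{2l}\qquad\text{for all }x .
\label{top}
\end{equation}

The last step is to build the billiard. Let $k$ be the first positive zero of the spherical Bessel function $j_l$. Let $\beta_i(r)$ be the multiple of $j_i(kr)/r^i$ with $\beta_i(0)=1$. Two spherical Bessel functions of different orders have no common positive zero \cite{SI29}, so $\beta_i(1)\ne0$ for $i\neq l$. The eigenspace of the unit ball at $\lambda=k^2$ therefore consists of the functions $u^0_Y=c_0\beta_l(|x|)Y(x)$ with $Y\in\mathcal H_l$. The constant $c_0$ is chosen to make $Y\mapsto u_Y^0$ isometric. On $[0,1]$, $\beta_l(r)$ lies between two positive multiples of $1-r$.

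For small $f$ in the finite-dimensional space $\bigoplus_{i\le2l}\mathcal H_i$, let $\Omega_f$ be the domain with wall $|x|=1+f(x/|x|)$. Map the ball onto $\Omega_f$ by $x\mapsto[1+\chi(|x|)f(x/|x|)]x$, where $\chi$ is smooth, vanishes on $[0,1/2]$ and equals $1$ near $1$. Pull functions back unitarily, with the square root of the Jacobian. This changes nothing in $|x|\le1/2$.

Let $P_f$ be the spectral projection of the transformed Laplacian for its $2l+1$ levels near $\lambda$, and put $u_Y^f=P_f(P_0P_fP_0)^{-1/2}u_Y^0$. By perturbation theory \cite{KA66} and elliptic regularity, $Y\mapsto u_Y^f$ is an isometry onto the range of $P_f$, and $u_Y^f$ depends smoothly on $f$ in every $C^i$ norm on the closed ball. The operator $-\Delta$ acts on this range as a symmetric operator $A(f)$ on $\mathcal H_l$. Hadamard's formula reads
\begin{equation}
A(f)Y=\lambda Y-c_0^2\beta_l'(1)^2\,\Pi_l(fY)+O(|f|^2).
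\label{had}
\end{equation}

The linear term vanishes for odd $f$. On $\bigoplus_{i=0}^l\mathcal H_{2i}$ it is an isomorphism onto the symmetric operators on $\mathcal H_l$. Indeed, both spaces have dimension $(l+1)(2l+1)$, and the map commutes with rotations. It is nonzero on each of the inequivalent irreducible summands, because the Legendre polynomials satisfy $\int_{-1}^1P_{2i}P_l^2\ne0$ for $0\le i\le l$. This is Arnold's transversality property, whose use in prescribing spectra is due to Colin de Verdi\`ere \cite{CV88}. It leaves the odd part of $f$ free to shape the eigenfunctions, while the even part fixes the levels.

Each $f_j$ is odd. Let $u'$ be the derivative of $u_Y^f$ at $f=0$ in the direction $f_j$, taken before pulling back. By eq.~(\ref{had}) it solves $(\Delta+\lambda)u'=0$, and it equals $-c_0\beta_l'(1)f_jY$ on the unit sphere. The function $f_jY$ has components only in even degrees $i\ge j$. Thus, up to an element of the unperturbed eigenspace,
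\[
u'=-c_0\beta_l'(1)\sum_{i\ge j,\ i\ {\rm even}}\frac{\beta_i(|x|)}{\beta_i(1)}\,\Pi_i(f_jY)(x).
\]
With $\kappa_j=-\beta_j(1)/\beta_l'(1)$, it follows that $\kappa_ju'=c_0\Theta_jY+O(|x|^{j+1})$ at the origin.

For small $\rho>0$, take
\begin{equation}
f=\sum_{j=0,2,\dots,d}\kappa_j\rho^{\,l-j}f_j+f_{\rm even},\qquad
A(f)Y_i=(\lambda+\rho^{2l+1}\mu_i)Y_i\quad\text{for all }i .
\label{shape}
\end{equation}
The implicit function theorem solves the second equation for $f_{\rm even}$. It gives $f_{\rm even}=O(\rho^{2l-2d})=O(\rho^{l+1})$. The $u^f_{Y_i}$ are now exact orthonormal eigenfunctions. The levels with $\mu_i=1,\dots,N$ are simple and consecutive, and we call them $\varepsilon_{\nu+1},\dots,\varepsilon_{\nu+N}$. Taylor expansion in $f$ gives, in $C^1$ on the closed ball,
\begin{equation}
u_Y^f=u_Y^0+\sum_{j=0,2,\dots,d}\rho^{\,l-j}v_{j,Y}+O(\rho^{l+1}),\qquad
v_{j,Y}=c_0\Theta_jY+O(|x|^{j+1}).
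\label{exp}
\end{equation}
The $v_{j,Y}$ are smooth and independent of $\rho$, and every term in the expansion of $u_Y^f$ vanishes on the unit sphere. Apply eq.~(\ref{split}) with $J$ the whole multiplet. Writing $u^f=(u^f_{Y_i})$ and denoting the Jacobian by $\mathcal J$, we have in the coordinates of the ball
\begin{equation}
g_{\nu+n}=\rho^{-2l-1}\mathcal J^{-1}\gamma_n(u^f)+b_{\nu+n}.
\label{final}
\end{equation}
The bounds on $b_{\nu+n}$ are uniform as $\rho\to0$, and $\mathcal J\to1$.

Consider first $R_1\rho\le|x|<1$, where $R_1\geq1$. Equation~(\ref{exp}) gives $|u^f-u^0|\le CR_1^{-1}(1-|x|)|x|^l$, with $C$ independent of $R_1$ and $\rho$. Fix $R_1$ so large that the strings of the model $e$ lie in $|x|<R_1$ and that, by eq.~(\ref{top}),
\[
\gamma_n(u^f)\le-c\,(1-|x|)^2|x|^{2l}.
\]
By eq.~(\ref{wall}), both terms of eq.~(\ref{final}) are negative in a collar of the wall that does not depend on $\rho$. In the rest of this region the first term is at most $-c/\rho$, and the second is at most $C$. So for small $\rho$ there is no string in $|x|\ge R_1\rho$.

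In the remaining region, eqs.~(\ref{exp}) and (\ref{final}) give
\[
\frac{\phi_{\nu+n}(\rho x)}{c_0\rho^{\,l}}\longrightarrow e_n(x),\qquad
\frac{\rho\,g_{\nu+n}(\rho x)}{c_0^2}\longrightarrow\gamma_n(e(x))
\]
in $C^1(|x|\le R_1)$. By stability, the strings $\Gamma_{\nu+n}$ are regular and form a family isotopic to $(L_n)$. The wall of $\Omega_f$ is analytic and tends smoothly to the unit sphere, so it is strictly convex for small $\rho$. This completes the proof.

The theorem also holds at any fixed nonzero value of the coupling $\bar v$ of Ref.~\cite{CS96b}. That convention replaces $1/(4\pi a)$ in eq.~(\ref{g}) by $1/\bar v-\operatorname{Re}Q(i;R)$, which is smooth by the same elliptic argument. Now $b_n-1/\bar v$ is bounded by a multiple of the sum in eq.~(\ref{HS}). This sum is at most $C\operatorname{dist}(R,\partial\Omega)$, because $G_0$ maps $L^2$ into $H^2\cap H^1_0\subset C^{1/2}$. Hence $b_n$ is bounded and has the sign of $\bar v$ in a uniform collar. For $\bar v<0$ this is all that was used. For $\bar v>0$, use the compactness of $\{g_{n+1}\le0\}$ in (i). In (ii), start from the reversed family $(L_N,\dots,L_1)$, which is admissible with $S$ and $T$ exchanged, and replace $\mu_i$ by $-\mu_i$ in eq.~(\ref{shape}). This reverses both the order of the levels and the sign of the first term in eq.~(\ref{final}).

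We illustrate the theorem with some examples. Every link bounds an orientable surface \cite{RO76}, which together with a nearby copy forms a closed surface. Hence {\em every knot and every link is the entire flux string of some gap in a convex billiard}. In a box, by contrast, $\nabla\phi_n$ vanishes where two nodal planes meet, so each component of a regular string is a plane curve and is unknotted.

For $N=2$, the same doubling shows that a pair is admissible exactly when the two links bound disjoint orientable surfaces. This is the complete list of flux configurations $\Gamma_{\alpha-1}\cup\Gamma_\alpha$ that the heavy particle can encounter in one adiabatic state. If each string is a single loop, the list consists precisely of the boundary links. The Hopf link is excluded. So is the Whitehead link, although its linking number is zero \cite{RO76}. On the other hand, $(L,\emptyset,L')$ is admissible for any two disjoint links, so strings two gaps apart can be linked arbitrarily.

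For $N=3$, let $S_1$ be the disc $x_1^2/4+x_2^2\le1$, $x_3=0$. Let $T_1$ be the half ellipsoid $x_1^2/4+x_2^2+x_3^2/9=1$, $x_3\ge0$. Obtain $S_2,T_2$ and $S_3,T_3$ by advancing the coordinate indices cyclically. The three boundary ellipses are the Borromean rings. Each $S_n$ lies strictly inside the ellipsoid that contains $T_{n+1}$, so the family is admissible once the edges are rounded. The Borromean rings therefore occur with one ring in each of three consecutive gaps.

Like Ref.~\cite{CS96b}, we have studied the gauge field of the adiabatic Hamiltonian, and we have not estimated the corrections at a finite mass ratio. The strings constructed here are small and their levels are closely spaced, so we expect that a very large mass ratio would be needed to resolve them. The selection rule (\ref{rule}) involves no small parameter of this kind and holds at every energy. It remains open how low in the spectrum a given knot can first appear.

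\end{document}
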